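\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\divv}{\mathrm{div}}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\cores}{cores}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Generalised height pairings via a universal extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dogra has shown that, for a curve $X$ such that $X\times X$ has torsion Albanese kernel, the generalised height pairing of two rational points of the Jacobian can be expressed algorithmically in terms of points of $X$ and principal divisors on curves in $X\times X$. This paper gives a simpler proof. Every height in the formula is shown to be a value of one linear map, attached to a universal extension of Galois representations. This removes the need for equivariant heights, for isogeny decompositions, and for the bilinearity of the pairing.
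\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In depth two, Kim's nonabelian Chabauty method \cite{Kim} studies a rational point on a curve through a Galois representation with three graded pieces, known as a mixed extension. The generalised height of Balakrishnan and Dogra \cite{BD}, modelled on Nekov\'a\v r's $p$-adic height \cite{Nek}, is an invariant of such a representation which depends only on the two simple extensions from which it is built. To extract equations for rational points one has to know the values of this invariant, and the curve itself may have too few points to determine them. Dogra \cite{Dog} discovered that, under the Beilinson--Bloch conjecture, curves on the square of the given curve supply the missing values. The purpose of this paper is to give a short proof of his theorem.

\subsection{The Albanese kernel}
Let $X/\Q$ be a smooth projective geometrically irreducible curve of genus at least two, with Jacobian $J$ and a rational point $b$. Fix a prime $p$, and put
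\[
V:=T_pJ\otimes_{\Z_p}\Q_p,\qquad W:=\wedge^2V/(\NS(J_{\Qbar})^*\otimes\Q_p(1)).
\]
Fix any splitting of the Hodge filtration of $D_{\dR}(V)$. The associated generalised height $h$ is a partially defined function on $H^1_g(\Q,V)\times\Ext^1_g(V,W)$. A point $P$ of $J$ gives a Kummer class $\kappa(P)$ in the first group and, by the wedge product, a class $\lambda(P)$ in the second. The fundamental group of $X$ at $b$ gives a further class $\Delta(b)$ in the second group. Following \cite{Dog}, we write
\[
h(P_1,P_2+\Delta(b)):=h(\kappa(P_1),\lambda(P_2)+\Delta(b)).
\]
Path torsors give a height $h(Q)$ for each $Q\in X(\Qbar)$, and a height $h_\iota(D)$ for each principal divisor $D$ on a curve $\iota:C\hookrightarrow X_{\Qbar}\times X_{\Qbar}$. All of these definitions are recalled in section \ref{sec:ht}.

The Beilinson--Bloch conjecture \cite{Bei} predicts that the Albanese kernel
\[
T(X^2):=\Ker(\CH^2(X^2)_0\to J(\Q)^2)
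\]
is torsion. The following is \cite[Theorem 1]{Dog}.

\begin{theorem}\label{thm:main}
Assume the Beilinson--Bloch conjecture, or just that $T(X^2)$ is torsion. Then $h(P_1,P_2+\Delta(b))$ is defined for all $P_1,P_2\in J(\Q)$. There is an algorithm which takes $P_1,P_2$ as input and produces finitely many curves $\iota_i:C_i\hookrightarrow X_{\Qbar}\times X_{\Qbar}$, principal divisors $D_i$ on $C_i$, points $Q_j\in X(\Qbar)$ and integers $m_i\neq0$, $n_j$ satisfying
\[
h(P_1,P_2+\Delta(b))=\sum_i\frac1{m_i}h_{\iota_i}(D_i)+\sum_jn_jh(Q_j).
\]
\end{theorem}

\subsection{Relation to earlier work}
The difficulty in Theorem \ref{thm:main} is that $h_\iota(D)$ is defined using the Tate module of $\Jac(C)$, while the left hand side is defined using $V$. In \cite[\S2.5, \S2.7]{Dog} the two are compared in several steps. The height is extended bilinearly to a subspace of a tensor product of Selmer groups. The Jacobian of $C$ is decomposed up to isogeny, and the height is chosen to be equivariant for a suitable algebra $R$ of endomorphisms. It is then shown to factor through a tensor product over $R$, which is computed by Morita equivalence. The resulting comparison \cite[Lemma 13]{Dog} has as a hypothesis that the height on $X$ is defined.

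We avoid these steps by holding the second argument of $h$ fixed. There is a single extension class $e$ from which all the classes $\lambda(P)$ and $\Delta(b)$ are obtained by pullback. Using the rule
\[
h(a,\psi^*c)=h(\psi_*a,c),
\]
which follows directly from the definition of $h$, we write each term in Theorem \ref{thm:main} in the form $h(t,e)$ for an explicit $t$. The theorem then follows by adding up the $t$'s. The same computation proves that the left hand side is defined, and it places no condition on the splitting of the Hodge filtration of $V$.

The idea of using principal divisors on curves in $X\times X$, and of finding them by an exhaustive search for a rational equivalence, is Dogra's, and we keep it. The formula for the local height is Nekov\'a\v r's. Lemma \ref{lem:paths} is a form of the twisting calculation of \cite[\S3]{BD} and \cite[Lemma 6]{Dog}, and is proved here directly. Collecting many extensions into a universal one is a familiar device for ordinary heights (see \cite{Nek}, \cite{Sch}), and mixed extensions with middle term $V^{\oplus n}$ also occur in \cite{Dog}. What is new is the comparison argument in Proposition \ref{prop:curve}. No result of \cite{Dog} is used. The results on Galois representations which we quote are those needed to define the heights in the statement.

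\subsection{Conventions}
Throughout, $K$ is a number field and $v$ is a finite prime of $K$. A finite dimensional continuous $\Q_p$-representation of $G_K$ is \emph{geometric} if it is unramified at almost all primes and de Rham at those above $p$. A representation of $G_{K_v}$ is geometric if it is de Rham or if $v\nmid p$. We write $\Ext^1_g$ for the group of geometric extensions, and $H^1_g(K,-)$, $H^1_g(K_v,-)$ for $\Ext^1_g(\Q_p,-)$. For geometric representations $E\subset E'$, local or global, the sequence
\begin{equation}\label{eqn:exact}
H^1_g(E)\to H^1_g(E')\to H^1_g(E'/E)
\end{equation}
is exact. Indeed it is exact for $H^1$, an extension of $\Q_p$ by $E$ embeds in its pushout to $E'$, and subrepresentations of geometric representations are geometric.

Curves in $X\times X$ are geometrically integral but may be singular. Points, divisors, Jacobians and fundamental groups of such a curve are always those of its normalisation. The Kummer map of any abelian variety is denoted by $\kappa$.

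\section{The generalised height}\label{sec:ht}

\subsection{Mixed extensions and their heights}
This subsection recalls the definition of $h$ from \cite{Nek} and \cite[\S3]{BD} (see also \cite[\S6]{Bes}). We phrase it so as to allow bad reduction at $p$, which the auxiliary curves may have.

By a \emph{Tate module} we mean the $\Q_p$-Tate module $U$ of an abelian variety over $K$, together with a $K_v$-linear splitting
\[
s_v:D_{\dR}(U)/F^0\to D_{\dR}(U)
\]
of the Hodge filtration for each $v|p$. A \emph{morphism} of Tate modules is a Galois equivariant linear map which commutes with the splittings. Splittings pass to direct sums and to finite extensions of $K$. In particular $V$ is a Tate module over every $K$.

We need two standard facts. First, by Faltings' theorems \cite{Fal}, $W$ is a direct summand of $V^{\otimes2}$, and every $G_K$-map $\Q_p(1)\to W$ is zero. Second, put $B_e:=B_{\cris}^{\phi=1}$, and let $T$ be $U$ or $U^*\otimes W$. Then
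\begin{equation}\label{eqn:local}
\begin{aligned}
&H^0(K_v,T)=H^1(K_v,T)=0&&\text{if }v\nmid p,\\
&H^0(K_v,T\otimes B_e)=0,\quad \exp:D_{\dR}(T)/F^0\xrightarrow{\ \sim\ }H^1_g(K_v,T)&&\text{if }v|p.
\end{aligned}
\end{equation}
This holds because $T$ and $T^*(1)$ are pure of weight $-1$ at $v$, by weight--monodromy for abelian varieties (\cite[Expos\'e IX]{SGA7}, \cite{CI}). Thus Frobenius has no fixed vector on their inertia invariants when $v\nmid p$, or on their $D_{\cris}$ when $v|p$. Local duality and the Euler characteristic formula give the first line, and \cite[Proposition 3.8, Corollary 3.8.4]{BK} give the second.

Let $c\in\Ext^1_g(U,W)$ be the class of
\[
0\to W\to E\to U\to0.
\]
We write $m\mapsto\overline m$ for the map on $H^1$ induced by $E\to U$. For $a\in H^1_g(K,U)$, a \emph{mixed extension of $a$ and $c$} is an extension of $\Q_p$ by $E$ whose class $m\in H^1_g(K,E)$ satisfies $\overline m=a$.

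Suppose $v|p$. Classes in the image of $\exp$ vanish after tensoring with $B_e$. So by \eqref{eqn:local} for $U^*\otimes W$, the map $E\otimes B_e\to U\otimes B_e$ has a unique $G_{K_v}$-equivariant $B_e$-linear section $\rho_E$. It induces a section $\rho_E:D_{\dR}(U)\to D_{\dR}(E)$, which for crystalline $E$ is the Frobenius equivariant splitting. Put
\[
w_E:=\exp\circ\rho_E\circ s_v\circ\exp^{-1}:H^1_g(K_v,U)\to H^1_g(K_v,E).
\]
For $v\nmid p$ the source is zero, and we put $w_E:=0$. In both cases $w_E$ is a linear section of $m\mapsto\overline m$. The kernel of the latter map is $H^1_g(K_v,W)$, by \eqref{eqn:exact} and the vanishing of $H^0(K_v,U)$. The \emph{local height} is the linear projection
\begin{equation}\label{eqn:hv}
h_v:H^1_g(K_v,E)\to H^1_g(K_v,W),\qquad m\mapsto m-w_E(\overline m).
\end{equation}

\begin{definition}
We say that $h(a,c)$ is \emph{defined} if there is a mixed extension $m$ of $a$ and $c$. In that case $h(a,c)=h(m)$ is the class of $(h_v(\loc_vm))_v$ in
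\[
\mathcal H_K:=\Big(\bigoplus_vH^1_g(K_v,W)\Big)\Big/\loc H^1_g(K,W).
\]
\end{definition}

At almost all $v$ the class $\loc_vm$ is unramified, and hence zero since $E$ has negative weights. Two choices of $m$ differ by an element of $H^1_g(K,W)$, by \eqref{eqn:exact}, so they have the same height. For a finite extension $L|K$, restriction $\mathcal H_K\to\mathcal H_L$ is injective, because following it by corestriction gives multiplication by $[L:K]$. We use these injections to compare heights over different fields.

\subsection{Functoriality}
The next lemma contains all the properties of $h$ that we use.

\begin{lemma}\label{lem:formal}
\leavevmode
\begin{enumerate}
\item For fixed $c$, the classes $a$ for which $h(a,c)$ is defined form a $\Q_p$-vector space, on which $h(-,c)$ is linear.
\item Let $\psi:U\to U'$ be a morphism of Tate modules, $a\in H^1_g(K,U)$ and $c'\in\Ext^1_g(U',W)$. If $h(a,\psi^*c')$ is defined, then so is $h(\psi_*a,c')$, and
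\[
h(a,\psi^*c')=h(\psi_*a,c').
\]
If $\psi$ is the inclusion of a direct summand, each side is defined whenever the other is.
\item Neither the value of $h(a,c)$, nor whether it is defined, changes on passing to a finite extension $L|K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $m\mapsto\overline m$ and \eqref{eqn:hv} are linear.

For (2), let $E'$ represent $c'$, let $E$ be its pullback along $\psi$, and let $\Psi:E\to E'$ be the natural map, which is the identity on $W$. If $m$ is a mixed extension of $a$ and $\psi^*c'$, then $\Psi_*m$ is a mixed extension of $\psi_*a$ and $c'$. For $v|p$, the difference $\Psi\rho_E-\rho_{E'}\psi$ lies in $H^0(K_v,U^*\otimes W\otimes B_e)=0$. Since $\psi$ commutes with the splittings, we get $\Psi_*w_E=w_{E'}\psi_*$, and this is trivially true for $v\nmid p$. Hence $m$ and $\Psi_*m$ have the same local heights.

Now let $\psi$ be the inclusion of a direct summand, and let $m'\in H^1_g(K,E')$ lift $\psi_*a$. Its image in the cohomology of $E'/E=U'/U$ is zero, so $m'=\Psi_*m$ for some $m\in H^1_g(K,E)$, by \eqref{eqn:exact}. As $\psi_*$ is injective, $\overline m=a$.

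For (3), each map in the definition of $w_E$ commutes with restriction, so restricting a mixed extension preserves its height. Conversely, if $m\in H^1_g(L,E)$ lifts the restriction of $a$, then $[L:K]^{-1}\cores(m)$ lifts $a$.
\end{proof}

\subsection{Mixed extensions from path torsors}\label{subsec:paths}
Let
\[
\lambda:J(K)\otimes\Q_p\to H^1_g(K,\Hom(V,W))=\Ext^1_g(V,W)
\]
be the composite of $\kappa$ with the map induced by $\xi\mapsto(\eta\mapsto\xi\wedge\eta)$.

Let $\iota=(f_1,f_2):C\hookrightarrow X_K\times X_K$ be a curve, and let $V_C$ be the $\Q_p$-Tate module of $\Jac(C)$. We also write $f_i$ for the induced maps $V_C\to V$. Give $V_C$ any splittings for which $f_1$ is a morphism of Tate modules. These exist, since $f_1:V_C\to V$ is either zero or has a Galois equivariant section (pullback divided by the degree). The compatible equivariant splittings of \cite[\S2.7]{Dog} are particular choices.

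For $x,z\in C(K)$, let $\Pi(x,z)$ be the set of pro-$p$ \'etale paths from $x$ to $z$ on $C_{\Qbar}$. It is a right torsor under $\Pi(x,x)$. With $I$ the augmentation ideal of $\Z_p[[\Pi(x,x)]]$, put
\[
A(x,z):=\Q_p\otimes\big(\Z_p[[\Pi(x,z)]]/\Z_p[[\Pi(x,z)]]I^3\big).
\]
This representation is geometric: it is unramified at the primes of good reduction not dividing $p$, and de Rham above $p$ (see \cite[Lemma 7.1]{Bet} or \cite[\S3]{BL}). Its $I$-adic graded pieces are $\Q_p$, $V_C$ and $V_C^{\otimes2}/\Q_p(1)$. The map
\[
\mu:V_C^{\otimes2}\to W,\qquad\xi\otimes\eta\mapsto f_2(\xi)\wedge f_1(\eta)
\]
kills $\Q_p(1)$, since $\Hom_{G_K}(\Q_p(1),W)=0$.\footnote{Taking $f_1$ and $f_2$ in the other order amounts to interchanging the factors of $X\times X$.} Pushing out $A(x,z)$ along $\mu$ gives a mixed extension $M_C(x,z)$ with graded pieces $\Q_p,V_C,W$. Let $c_x\in\Ext^1_g(V_C,W)$ be the class of the kernel of $M_C(x,x)\to\Q_p$.

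\begin{definition}[\cite{Dog}, \S2.6 and \S2.7]
For a principal divisor $D=\sum r_zz$ on $C$ supported on $C(K)$, put
\[
h_\iota(D):=\sum r_zh(M_C(x,z)).
\]
Taking $C=X$ to be the diagonal and $x=b$, put $\Delta(b):=c_b$, and $h(Q):=h(M_X(b,Q))$ for $Q\in X(K)$.
\end{definition}

By Lemma \ref{lem:formal}(3), these definitions extend to curves, divisors and points over $\Qbar$. Proposition \ref{prop:curve} will show that $h_\iota(D)$ depends neither on $x$ nor on the splittings chosen for $V_C$.

\begin{lemma}\label{lem:paths}
$M_C(x,z)$ is a mixed extension of $\kappa(z-x)$ and
\[
c_x+f_1^*\lambda(f_2(z)-f_2(x)).
\]
\end{lemma}

\begin{proof}
Choose $\gamma\in\Pi(x,z)$, and put $\alpha(\sigma):=\gamma^{-1}\sigma(\gamma)$ for $\sigma\in G_K$. The image $\overline\alpha$ of this cocycle in $V_C$ represents $\kappa(z-x)$, since the Abel--Jacobi map carries $\gamma$ to a compatible system of $p$-power division points of $[z-x]$. The linear isomorphism $A(x,x)\to A(x,z)$, $y\mapsto\gamma y$, is the identity on graded pieces, and
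\[
\sigma(\gamma y)=\gamma\cdot\big(\sigma(y)+(\alpha(\sigma)-1)\sigma(y)\big).
\]
Taking $y=1$ shows that the extension of $\Q_p$ by $V_C$ has cocycle $\overline\alpha$. If $y\in I$ has image $\eta\in V_C$, then $(\alpha(\sigma)-1)\sigma(y)$ is the element $\overline\alpha(\sigma)\otimes\sigma(\eta)$ of the last graded piece. Hence the class of the extension of $V_C$ by $W$ is $c_x$ plus the class of the cocycle
\[
\sigma\mapsto\mu(\overline\alpha(\sigma)\otimes-)=f_2(\overline\alpha(\sigma))\wedge f_1(-).
\]
This cocycle represents $f_1^*\lambda(f_2(z)-f_2(x))$.
\end{proof}

\subsection{The universal extension}\label{subsec:univ}
Let $\delta$ be a formal symbol, and put
\[
\Lambda:=(J(K)\otimes\Q_p)\oplus\Q_p\delta,
\]
with trivial Galois action. This space is finite dimensional by the Mordell--Weil theorem, so $V\otimes\Lambda$ is a direct sum of copies of the Tate module $V$. Each $\ell\in\Lambda$ gives a morphism
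\[
\psi_\ell:V\to V\otimes\Lambda,\qquad\xi\mapsto\xi\otimes\ell,
\]
which is the inclusion of a direct summand if $\ell\ne0$. We identify $H^1_g(K,V\otimes\Lambda)$ with $H^1_g(K,V)\otimes\Lambda$, so that $\psi_{\ell*}a=a\otimes\ell$. Since
\[
\Ext^1_g(V\otimes\Lambda,W)=\Hom(\Lambda,\Ext^1_g(V,W)),
\]
there is a unique class $e$ in this group such that
\begin{equation}\label{eqn:e}
\psi_P^*e=\lambda(P)\quad(P\in J(K)),\qquad\psi_\delta^*e=\Delta(b).
\end{equation}
Write $H(t):=h(t,e)$. By Lemma \ref{lem:formal}(1), $H$ is a linear map defined on a subspace of $H^1_g(K,V)\otimes\Lambda$. For $P,P'\in J(K)$ the element $P'+\delta$ of $\Lambda$ is nonzero, so Lemma \ref{lem:formal}(2) gives
\begin{equation}\label{eqn:pair}
h(P,P'+\Delta(b))=H\big(\kappa(P)\otimes(P'+\delta)\big),
\end{equation}
where each side is defined if the other is. In particular, by Lemma \ref{lem:paths} for the diagonal, for every $Q\in X(K)$ we have
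\begin{equation}\label{eqn:point}
h(Q)=H\big(\kappa(Q-b)\otimes([Q-b]+\delta)\big),
\end{equation}
and both sides are defined.

It remains to express $h_\iota(D)$ as a value of $H$. Let $\tau$ be the homomorphism from zero-cycles supported on $X(K)\times X(K)$ to $H^1_g(K,V)\otimes\Lambda$ given on points by
\[
\tau(y_1,y_2):=\kappa(y_1-b)\otimes[y_2-b].
\]

\begin{proposition}\label{prop:curve}
Let $\iota:C\hookrightarrow X_K\times X_K$, $x$ and $D=\sum r_zz$ be as in \S\ref{subsec:paths}. Then $H(\tau(\iota_*D))$ is defined, and
\[
h_\iota(D)=H(\tau(\iota_*D)).
\]
\end{proposition}

\begin{proof}
Consider the Tate module $U:=V_C\oplus(V\otimes\Lambda)$ and the class $c:=(c_x,e)\in\Ext^1_g(U,W)$. For $z\in C(K)$, put $a_z:=\kappa(z-x)$ and $\ell_z:=[f_2(z)-f_2(x)]\in\Lambda$, and define a morphism
\[
\theta_z:V_C\to U,\qquad\xi\mapsto(\xi,f_1(\xi)\otimes\ell_z).
\]
By \eqref{eqn:e} we have $\theta_z^*c=c_x+f_1^*\lambda(\ell_z)$. Hence Lemmas \ref{lem:paths} and \ref{lem:formal}(2) give
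\[
h(M_C(x,z))=h(a_z,\theta_z^*c)=h\big((a_z,f_{1*}a_z\otimes\ell_z),c\big).
\]
The class $c$ does not depend on $z$, so we can add these equations using Lemma \ref{lem:formal}(1). As $D$ is principal, $\sum r_za_z=0$. Therefore
\[
h_\iota(D)=h((0,t),c),\qquad t:=\sum r_z\,\kappa(f_1(z)-f_1(x))\otimes[f_2(z)-f_2(x)].
\]
By Lemma \ref{lem:formal}(2) for the summand $V\otimes\Lambda$ of $U$, the height $h(t,e)=H(t)$ is defined and equals $h_\iota(D)$. Finally, $\sum r_z[f_i(z)-y]=0$ in $J(K)$ for $i=1,2$ and every $y\in X(K)$, because $f_{i*}D$ is principal. So $t$ is unchanged if we replace first $f_1(x)$, and then $f_2(x)$, by $b$. That is, $t=\tau(\iota_*D)$.
\end{proof}

\section{The Albanese kernel and the algorithm}\label{sec:alb}
For divisors $Z_1,Z_2$ on $X$, write $Z_1\boxtimes Z_2$ for their exterior product, a zero-cycle on $X\times X$. If both have degree zero, then both projections of $Z_1\boxtimes Z_2$ to $X$ are zero. If moreover they are supported on $X(K)$, then
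\begin{equation}\label{eqn:box}
\tau(Z_1\boxtimes Z_2)=\kappa(Z_1)\otimes[Z_2].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $X$ has a rational point, $P_1$ and $P_2$ are represented by degree zero divisors $Z_1$ and $Z_2$ defined over $\Q$. Write $Z_1=\sum n_jQ_j$ with distinct $Q_j\in X(\Qbar)$, and form the zero-cycle
\[
Z:=Z_1\boxtimes Z_2-\sum_jn_j\,(Q_j-b)\boxtimes(Q_j-b).
\]
It is Galois invariant and both of its projections vanish, so it defines a class in $T(X^2)$. By hypothesis this class is torsion. Hence there are an integer $N\geq1$, finitely many curves $\iota_i:C_i\hookrightarrow X_{\Qbar}\times X_{\Qbar}$, and functions $u_i\in\Qbar(C_i)^\times$ with
\begin{equation}\label{eqn:relation}
NZ=\sum_i\iota_{i*}\divv(u_i).
\end{equation}
A tuple $(N,(C_i,u_i)_i)$ is specified by an integer and finitely many polynomials over $\Qbar$, so such tuples can be listed. For each of them, \eqref{eqn:relation} can be tested by computing the divisors. The algorithm runs through the list until the test succeeds. It returns the curves $C_i$, the divisors $D_i:=\divv(u_i)$, the integers $m_i:=N$, and the $n_j$ and $Q_j$.

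To check the output, choose $K$ so that the $C_i$, a basepoint and the splittings for each of them, and all points in the supports of $Z_1$, $Z_2$ and the $D_i$ are defined over $K$. By Proposition \ref{prop:curve}, equations \eqref{eqn:point} and \eqref{eqn:relation}, and linearity, $H$ is defined at
\[
t:=\tau(Z)+\sum_jn_j\,\kappa(Q_j-b)\otimes([Q_j-b]+\delta),
\]
and
\[
H(t)=\frac1N\sum_ih_{\iota_i}(D_i)+\sum_jn_jh(Q_j).
\]
On expanding $\tau(Z)$ by \eqref{eqn:box}, the terms $\kappa(Q_j-b)\otimes[Q_j-b]$ cancel. Since $\sum n_j[Q_j-b]=P_1$, what remains is
\[
t=\kappa(P_1)\otimes(P_2+\delta).
\]
By \eqref{eqn:pair}, $h(P_1,P_2+\Delta(b))$ is therefore defined over $K$ and equal to $H(t)$. By Lemma \ref{lem:formal}(3) it is defined over $\Q$, with the same value.
\end{proof}

\section{Other remarks}

\subsection{The role of the conjecture}
The hypothesis on $T(X^2)$ is applied once, to the cycle $Z$, and only to show that the search stops. Any relation \eqref{eqn:relation}, however it is found, proves unconditionally that $h(P_1,P_2+\Delta(b))$ is defined and is given by the formula in Theorem \ref{thm:main}. As in \cite{Dog}, no bound on the length of the search is obtained.

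\subsection{The choice of curves}
In \cite[\S2.7]{Dog}, $h_\iota$ is introduced for curves whose Jacobian surjects onto $J^2$. The proof above has no need of this condition. For completeness, we check that the search still stops if it is confined to such curves.

Let $S:=X_{\Qbar}\times X_{\Qbar}$. An ample integral curve $Y\subset S$ satisfies the condition, since otherwise the map from $S$ to the cokernel of $\Jac(Y)\to J^2$ would be nonconstant and would contract $Y$. So it is enough to write the divisor of a function $u$ on an arbitrary curve $C\subset S$ as a sum of principal divisors on ample integral curves.

Let $\mathcal L$ be a sufficiently high power of a very ample line bundle. Then $\mathcal L(-C)$ is very ample, and $u$ is the restriction of a quotient $F$ of two sections of $\mathcal L$, neither vanishing identically on $C$. Add to each of them a general section vanishing on $C$. Their divisors $Y_1,Y_2$ are then integral by Bertini's theorem, because the two linear systems involved have finite base locus and embed $S-C$. Choose general $Y_3\in|\mathcal L(-C)|$ and $Y_4\in|\mathcal L|$, and a function $G$ on $S$ with divisor $C+Y_3-Y_4$. The divisors of $F$ and $G$ have no common component. Computing their intersection cycle in the two possible orders \cite[\S2.4]{Ful} gives
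\[
\divv_C(u)=\divv_{Y_1}(G)-\divv_{Y_2}(G)-\divv_{Y_3}(F)+\divv_{Y_4}(F)
\]
as zero-cycles on $S$, and all four curves $Y_i$ are ample and integral.

\end{document}
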